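\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Switching Categoricity Behavior without Priority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonzalez, Valenzuela Morales and Villano showed that for each noncomputable c.e.\ set $D$, some computably categorical structure is not computably categorical relative to $D$. Their proof is an infinite injury argument with permitting. We give a short proof that uses no priority argument. A single, explicitly defined graph works for every $D$, and in fact for every oracle of hyperimmune degree. The same coding gives a short proof of their companion theorem, in which the oracle creates categoricity instead of destroying it.
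\end{abstract}

\maketitle

\section{Introduction}

Two computable presentations of one structure can be hard to match up. When this never happens, that is, when any two computable copies have a computable isomorphism between them, the structure is called \emph{computably categorical}. It is \emph{computably categorical relative to} a set $X$ if any two $X$-computable copies have an $X$-computable isomorphism between them. An oracle supplies more isomorphisms but also more copies, so there is no evident implication in either direction.

Goncharov \cite{Gon77}, using a family of functions built by Selivanov \cite{Sel76}, gave a computably categorical structure that loses this property relative to some oracle. Downey, Harrison-Trainor and Melnikov \cite{DHTM21} showed that the property can be lost and regained infinitely often along a chain of c.e.\ degrees, and Villano \cite{Vil25} replaced the chain by an arbitrary computable partial order. In these two papers the oracles are built together with the structure. Gonzalez, Valenzuela Morales and Villano \cite{GVV26} recently treated an oracle that is fixed in advance. They proved the following two theorems, the first of which settles the c.e.\ case of \cite[Question 3.8]{DHTM21}.

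\begin{theorem}\label{thm:no}
For every noncomputable c.e.\ set $D$, some computable directed graph is computably categorical and fails to be computably categorical relative to $D$.
\end{theorem}

\begin{theorem}\label{thm:yes}
For every noncomputable c.e.\ set $D$, some computable directed graph is computably categorical relative to $D$ and fails to be computably categorical.
\end{theorem}

Both are proved in \cite{GVV26} on a tree of strategies. For Theorem~\ref{thm:no}, the strategies keep sequences of permission intervals, issue challenges to one another, and have infinitary outcomes. The purpose of this article is to show that none of this is needed. Our graph for Theorem~\ref{thm:no} is given by three decidable conditions that do not mention $D$. The only fact we use about $D$ is that it computes a function which no computable function dominates. Hence the graph works for all hyperimmune degrees at once. These include all nonzero $\Delta^0_2$ degrees \cite{MM68}, so we also confirm the $\Delta^0_2$ case of the negative answer to \cite[Question 4.2]{GVV26} that its authors anticipated.

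Several ingredients are borrowed. Coding a family of functions into a graph, so that copies of the graph become injective listings of the family, is the method of \cite{Sel76,Gon77}. Graphs of the same shape appear in \cite{DHTM21,Vil25,GVV26}. Holding back new components until a potential copy has caught up is the usual way to secure computable categoricity; see for instance \cite{DKL15}. Lengths of convergence, and the use of an undominated function as a time limit, are standard. What we contribute is a static definition of the family, which removes the need for strategies and permitting. We claim no new idea for Theorem~\ref{thm:yes}. It can be read off from work of Fokina, Kalimullin and Miller \cite{FKM10}, in the form recorded in \cite[Theorem 1]{Kal22}, and our proof adapts their coding of a c.e.\ set. None of the cited results is used in the proofs below.

Section 2 sets up the coding and proves Theorem~\ref{thm:no}. Section 3 proves Theorem~\ref{thm:yes}. Section 4 records what is left open.

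\section{Theorem 1.1}

A set $X$ has \emph{hyperimmune degree} if it computes a function $g$ such that, for every total computable $p$, we have $g(k)\geq p(k)$ for infinitely many $k$. Otherwise $X$ is \emph{hyperimmune-free}, and then every total $X$-computable function is bounded everywhere by a computable one.

\begin{theorem}\label{thm:main}
There is a computable directed graph $\A$ that is computably categorical relative to $X$ if and only if $X$ is hyperimmune-free.
\end{theorem}

This implies Theorem~\ref{thm:no}. The empty set is hyperimmune-free, so $\A$ is computably categorical. If $D$ is c.e.\ and noncomputable, with computable enumeration $(D_s)$, let $g(k)$ be the least $s$ with $D_s\restriction k=D\restriction k$. Then $g\leq_T D$. If a computable $p$ satisfied $g(k)<p(k)$ for all large $k$, then $D\restriction k=D_{p(k)}\restriction k$ for these $k$, and $D$ would be computable. So $D$ has hyperimmune degree.

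\subsection{Notation and definitions}

Fix a computable bijection $\pair{\cdot,\cdot}\colon\omega^2\to\omega$. Copies of a structure have domain $\omega$. An infinite $X$-computable domain is identified with $\omega$ by listing it in order.

For $a\in\omega$, let $[a]\colon\omega\to\omega$ be the function with value $a$ at $0$ and value $0$ elsewhere. We call such functions \emph{flat}. For $k,v>0$, let $[a,k,v]$ agree with $[a]$ except that its value at $k$ is $v$. We call it a \emph{spike} of height $v$ at position $k$. The number $a$, or the triple $(a,k,v)$, is the \emph{name} of the function. Given a computable set $S$ of such triples, put
\[
\F_S=\{[a]:a\in\omega\}\cup\{[a,k,v]:(a,k,v)\in S\}.
\]

The \emph{daisy} of a function $f$ consists of a center carrying a loop and, for each $k$, a directed cycle of length $\pair{k,f(k)}+2$ through the center. The cycles are otherwise disjoint. A daisy determines its function. Let $\G_S$ be the disjoint union of the daisies of the members of $\F_S$. We pass between functions and graphs in the following two ways.

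First, let $(f_n)$ be uniformly $X$-computable functions, indexed by an infinite computable set. The union of their daisies has an $X$-computable presentation, whose vertices are the centers $n$ and the triples $(n,k,j)$ with $1\leq j\leq\pair{k,f_n(k)}+1$. In particular, indexing $\F_S$ by names gives a computable presentation of $\G_S$.

Second, let $\M$ be an $X$-computable copy of $\G_S$. Its centers $c_0<c_1<\cdots$ are its vertices with loops. Let $\nu_x$ be the function whose daisy has center $c_x$. We call $(\nu_x)_{x\in\omega}$ the \emph{listing} of $\M$; it contains each member of $\F_S$ exactly once. The oracle $X$ computes $\nu_x(k)$ from $x$ and $k$, by searching for a simple cycle through $c_x$ whose length has the form $\pair{k,v}+2$.

The next lemma reduces categoricity to recognizing flat functions.

\begin{lemma}\label{lem:coding}
Let $S$ be as above and let $X$ be any set.
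\begin{enumerate}
\item If $\{x:\nu_x\text{ is flat}\}\leq_T X$ for the listing of every $X$-computable copy of $\G_S$, then $\G_S$ is computably categorical relative to $X$.
\item Let $(h_a)_{a\in\omega}$ be uniformly $X$-computable members of $\F_S$ with $h_a(0)=a$. If $\G_S$ is computably categorical relative to $X$, then $\{a:h_a\text{ is flat}\}\leq_T X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each $X$-computable copy, $X$ computes the name of $\nu_x$: read $\nu_x(0)$ and, if $\nu_x$ is not flat, search for its spike. Given two such copies, match the centers that have the same name. Every other vertex lies on a unique simple cycle, which $X$ can find. Send it to the vertex in the same position on the cycle of the same length through the matching center. This is an $X$-computable isomorphism.

(2) Let $\pi$ be the permutation of $\F_S$ that exchanges $[a]$ with $h_a$ for each $a$ and fixes everything else. Thus $\pi[a]=h_a$, while $\pi[a,k,v]$ is $[a]$ if $h_a(k)=v$ and is $[a,k,v]$ otherwise. So $\pi f$ is $X$-computable uniformly in the name of $f$. Let $\B$ be the $X$-computable copy of $\G_S$ in which the center indexed by the name of $f$ carries the daisy of $\pi f$. An isomorphism from $\B$ to the computable presentation of $\G_S$ must send the center indexed by $a$ to the center indexed by the name of $h_a$. If the isomorphism is $X$-computable, then $X$ decides whether $h_a$ is flat.
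\end{proof}

\subsection{Informal description of the construction}

To recognize flat functions in a listing, it suffices to bound the position of a possible spike of $\nu_x$. We allow a spike at position $k$ only if it is taller than the values $\nu_0(k),\dots,\nu_k(k)$. It must then be listed at some $x>k$, so $x$ itself is the bound.

We cannot wait for these values in every potential listing, since some are partial. The functions $[\pair{e,m}]$ and their spikes therefore respect only the first $e$ potential listings, and only those that have already converged beyond $m$. For a suitable $m$ the partial ones never get that far, and spikes appear at every position. An oracle of hyperimmune degree can wait long enough to use one of them. Finally, for each $e$ only finitely many $m$ will receive infinitely many spikes. Each listing is then left with finitely many exceptions.

\subsection{Formal construction}

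Let $(\phi_i)$ be a standard list of the partial computable functions of two variables. Let $\ell_i(s)$ be the largest $n\leq s$ such that, for all $x,k<n$, the computation $\phi_i(x,k)$ halts within $s$ steps with output less than $s$. Then $\ell_i(s)$ is computable from $i$ and $s$, it is nondecreasing in $s$, and it is unbounded if $\phi_i$ is total. By definition,
\begin{equation}\label{eq:small}
x,k<\ell_i(s)\quad\Longrightarrow\quad\phi_i(x,k)<s.
\end{equation}
Write $L_e(s)=\{0\}\cup\{\ell_i(s):i<e\}$. Let $S$ be the set of triples $(\pair{e,m},k,s)$ such that
\begin{itemize}
\item[(S1)] $0<k<s$;
\item[(S2)] $m\in L_e(s)$;
\item[(S3)] every element of $L_e(s)$ is either at most $m$ or greater than $k$.
\end{itemize}
The set $S$ is computable. Our graph is $\A=\G_S$.

\subsection{Verification}

The two directions of Theorem~\ref{thm:main} are the following two lemmas.

\begin{lemma}\label{lem:cat}
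If $X$ is hyperimmune-free, then $\A$ is computably categorical relative to $X$.
\end{lemma}

\begin{proof}
Let $(\nu_x)$ be the listing of an $X$-computable copy of $\A$. Choose a total $\phi_i$ with $\nu_x(k)\leq\phi_i(x,k)$ for all $x$ and $k$. Let $I$ be the set of $j\leq i$ such that $\ell_j$ is unbounded, so that $i\in I$. Choose $b\in\omega$ bounding all values of the remaining $\ell_j$ with $j\leq i$. Let $t(m)$ be the least $t$ such that $\ell_j(t)>m$ for all $j\in I$. As $I$ is finite, $t$ is a computable function. Let $E$ be the finite set $\{\pair{e,m}:e\leq i,\ m\leq b\}$. We claim that
\begin{equation}\label{eq:bound}
\text{if }\nu_x=[\pair{e,m},k,s]\text{ and }\pair{e,m}\notin E,\text{ then }k<\max(x,t(m)).
\end{equation}

If $s\leq t(m)$, this follows from (S1). Suppose $s>t(m)$, so that $\ell_j(s)>m$ for all $j\in I$. If $e\leq i$, then $m>b$, while each element of $L_e(s)$ is at most $b$ or greater than $m$. This contradicts (S2). Hence $e>i$ and $\ell_i(s)\in L_e(s)$. Since $\ell_i(s)>m$, condition (S3) gives $k<\ell_i(s)$. But $\phi_i(x,k)\geq\nu_x(k)=s$, so \eqref{eq:small} forces $x\geq\ell_i(s)>k$. This proves the claim.

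Now $X$ decides whether $\nu_x$ is flat as follows. Read $\nu_x(0)=\pair{e,m}$. If this is not in $E$, inspect $\nu_x$ below $\max(x,t(m))$, which suffices by \eqref{eq:bound}. If it is in $E$, consult a fixed table of the finitely many $x$ for which $\nu_x=[a]$ with $a\in E$. Lemma~\ref{lem:coding}(1) completes the proof.
\end{proof}

\begin{lemma}\label{lem:noncat}
If $X$ has hyperimmune degree, then $\A$ is not computably categorical relative to $X$.
\end{lemma}

\begin{proof}
Let $g\leq_T X$ witness that $X$ has hyperimmune degree, and let $(\Phi_e)$ list the Turing functionals. Say that $k>0$ is \emph{ready} for $a=\pair{e,m}$ if $\Phi_e^X(a)$ halts within $k$ steps and $(a,k,s)\in S$ for some $s\leq g(k)$. This is an $X$-computable relation. If some $k$ is ready for $a$, let $h_a=[a,k,s]$, where $k$ is the least such number and $s$ is its least witness. Otherwise let $h_a=[a]$. Then $h_a\in\F_S$ and $h_a(0)=a$. The functions $h_a$ are uniformly $X$-computable, because finding $h_a(k)$ only requires testing $1,\dots,k$ for readiness.

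By Lemma~\ref{lem:coding}(2), it is enough to show that $Z=\{a:h_a\text{ is flat}\}$ differs from the domain of $\Phi_e^X$ for every $e$. Fix $e$. Let $m$ be the largest among $0$ and the final values of those $\ell_i$, $i<e$, that are bounded. Put $a=\pair{e,m}$.

For each $k>0$ there is an $s$ with $(a,k,s)\in S$. Indeed, take $s>k$ so large that, for $i<e$, every bounded $\ell_i$ has reached its final value and every unbounded $\ell_i$ exceeds $k$. Then (S1)--(S3) hold. The least $s$ with $(a,k,s)\in S$ is a computable function $p(k)$ of $k>0$, so $g(k)\geq p(k)$ for infinitely many $k$.

If $\Phi_e^X(a)$ halts, then one of these $k$ exceeds its running time and is ready for $a$, so $a\notin Z$. If $\Phi_e^X(a)$ does not halt, then no $k$ is ready for $a$, so $a\in Z$. In either case $Z$ differs from the domain of $\Phi_e^X$ at $a$.
\end{proof}

\section{Theorem 1.2}

For the opposite behavior, we let the spikes record an enumeration of $D$. Theorem~\ref{thm:yes} follows from the next statement by taking $X=D$ and $X=\emptyset$.

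\begin{theorem}
For every c.e.\ set $D$, there is a computable directed graph that is computably categorical relative to $X$ if and only if $D\leq_T X$.
\end{theorem}

\begin{proof}
Fix a computable enumeration $(D_s)$ of $D$ with $D_0=\emptyset$. The graph is $\G_T$, where $T$ is the computable set of triples $(a,s,1)$ with $s>0$ and $a\in D_s\setminus D_{s-1}$.

Suppose $D\leq_T X$, and let $(\nu_x)$ be the listing of an $X$-computable copy of $\G_T$. Given $x$, read $a=\nu_x(0)$. If $a\notin D$, then $\nu_x$ is flat. If $a\in D$, find the stage $s$ at which $a$ enters $D$; then $\nu_x$ is flat exactly when $\nu_x(s)=0$. So Lemma~\ref{lem:coding}(1) shows that $\G_T$ is computably categorical relative to $X$.

Conversely, let $h_a=[a,s,1]$ if $a$ enters $D$ at stage $s$, and let $h_a=[a]$ if $a\notin D$. These are uniformly computable members of $\F_T$, and $h_a$ is flat exactly when $a\notin D$. If $\G_T$ is computably categorical relative to $X$, then $D\leq_T X$ by Lemma~\ref{lem:coding}(2).
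\end{proof}

\section{Open Questions and Future Work}

Theorem~\ref{thm:main} answers \cite[Question 3.8]{DHTM21} for every hyperimmune degree. It also shows that our graph cannot handle any further degrees. What remains of that question is the following.

\begin{question}
Is there a noncomputable hyperimmune-free set $X$ such that every computably categorical structure is computably categorical relative to $X$?
\end{question}

It would also be interesting to know whether a static definition like ours can produce alternating behavior along a given chain of c.e.\ degrees, as asked in \cite[Question 4.3]{GVV26}.

\end{document}
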